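\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MeV}{~\mathrm{MeV}}
\newcommand{\GeV}{~\mathrm{GeV}}
\newcommand{\TeV}{~\mathrm{TeV}}
\newcommand{\cm}{~\mathrm{cm}^2}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\App}[1]{App.~\ref{#1}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\title{A Darker Top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dark top models, the color-neutral fermions that cancel the quadratic divergence of the top loop also supply the dark matter. We derive a sum rule that fixes the nucleon cross section of each such fermion by the fraction of the divergence it cancels. With current data, it excludes the existing dark top models below about 5 TeV. We then show that the global symmetry can move the entire cancellation onto the heavier dark tops. In a custodial $SO(9)\times SO(5)$ model, the one-loop quadratic divergence cancels and the tree-level Higgs coupling of the lightest dark top vanishes. Both statements hold to all orders in $v/f$, on an open region of parameter space. The lightest state is a thermal relic at 1.1 TeV. For $f=1.5$ TeV, its one-loop cross section is about $10^{-47}\cm$, which is below the LZ limit and three orders of magnitude smaller than that of the original thermal dark top.
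\end{abstract}

\tableofcontents

\section{Motivation}

A light Higgs boson is natural only if new particles near the TeV scale cancel the quadratic divergence of the top loop. These top partners need not carry color \cite{twin,folded}, and the absence of new colored states at the LHC has made that option attractive \cite{review}. Poland and Thaler pointed out that a colorless top partner can also be weakly-interacting dark matter \cite{PT}. They built two such ``dark top'' models. One has singlet dark matter, and the other has doublet dark matter with a thermal mass near 1 TeV.

The difficulty is that the Higgs coupling which cancels the top loop also scatters the dark top off nuclei. El Hedri and Hook found that XENON100 already excluded sub-TeV singlets that perform the whole cancellation \cite{ElHedri}. The thermal doublet of Ref.~\cite{PT} now lies about 500 times above the LZ limit \cite{LZ}. Later work on neutral naturalness has mostly taken the dark matter from outside the top multiplet, for example a twin lepton \cite{twinDM} or an extra pseudo-Goldstone boson \cite{Ahmed}.

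In this paper, we determine how much of the dark top idea can survive, and we build a model that does. We first extend the relation of Ref.~\cite{ElHedri} to arbitrary masses, mixings and scalar mediators. It implies that a dark matter particle at 1.1 TeV can cancel at most 2\% of the top loop. Rearranging the spectrum or adding scalars therefore helps only if the lightest dark top is relieved of nearly all of the cancellation.

We then show that a symmetry can do this exactly. In our main model, the dark tops are doublets and singlets in one multiplet with the top, and both kinds are needed for the cancellation. One combination of them has a mass that does not depend on the Higgs field, and it can be the lightest new state. Unlike the usual blind spots \cite{blind}, this requires no adjustment of parameters. The price is that the cancellation is carried by the orthogonal, heavier combinations of the same fields. The sum rule shows that this price cannot be avoided. To our knowledge, this is the first dark top model with TeV-scale thermal dark matter that satisfies current direct detection limits.

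Several ingredients come from earlier work. Sum rules for the Higgs couplings of top partners were proposed as collider tests in Ref.~\cite{Csaki}. The cancellation by a colorless doublet and singlet of $SO(5)/SO(4)$ is due to Xu, Yu and Zhu \cite{XYZ}. Their partners are confined by a dark color force, and the masses of both mixed eigenstates depend on the Higgs. A colored partner with a Higgs-independent mass, $X_{2/3}$, is familiar from composite Higgs models \cite{DeSimone}. Composite resonances with Goldstone-symmetric couplings have recently been studied as dark matter \cite{Buttazzo}, but they play no part in canceling the top loop.

In \Sec{sec:generic}, we derive the sum rule and a selection rule for protected states. We apply the selection rule to two models in \Sec{sec:models}, and we embed the main one in AdS$_5$ in \Sec{sec:uv}. Its relic abundance and one-loop scattering rate are calculated in \Sec{sec:dm}. We comment on colliders in \Sec{sec:lhc} and conclude in \Sec{sec:conclusions}.

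\section{Generic Dark Tops}
\label{sec:generic}

We use $v=246\GeV$ and $m_t=\lambda v/\sqrt2$, where $\lambda$ is the running top Yukawa coupling. It is about $0.85$ at 1 TeV and $0.8$ at 5 TeV. We count Weyl fermions throughout, so a Dirac fermion counts twice and the top counts six times. The vacuum misalignment angle is $\theta$, with $s\equiv\sin\theta$ and $c\equiv\cos\theta$.

\subsection{A Direct Detection Sum Rule}

Let $\phi_a$ be the fluctuations of the neutral scalars in the low energy theory, with masses $m_a$. Let $M(\phi)$ be the symmetric mass matrix of the dark tops. The one-loop quadratic divergence cancels if
\be
\label{eq:cancel}
6\,m_t^2(\phi)+\tr\, M^\dagger(\phi)M(\phi)=\mbox{const}.
\ee
Choose a basis in which $M(0)$ is diagonal with positive entries $m_i$. The scalar coupling of state $i$ to $\phi_a$ is $y_{ia}=\mathrm{Re}\,(\partial_aM)_{ii}$. Differentiating \Eq{eq:cancel} gives
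\be
\label{eq:couplingsum}
\sum_i m_i\,y_{ia}=-6\,m_t\,\partial_am_t .
\ee

We assume that the quark masses come from one Higgs doublet. Up to $\mathcal O(\theta^2)$ corrections, the couplings of $\phi_a$ to the top and to a nucleon are then $\kappa_am_t/v$ and $\kappa_af_Nm_N/v$. Here $\kappa_a=\partial_av$, and $f_N\simeq0.30$ \cite{fN}. For $m_i\gg m_N$ and mediators heavier than the momentum transfer, the spin-independent cross section from scalar exchange is
\be
\label{eq:sigma}
\sigma_i=\frac{m_N^2}{\pi}A_i^2,\qquad A_i=\frac{f_Nm_N}{v}\sum_a\frac{y_{ia}\kappa_a}{m_a^2}.
\ee
Contracting \Eq{eq:couplingsum} with $\kappa_a/m_a^2$ yields the sum rule
\be
\label{eq:sumrule}
\sum_im_iA_i=-3\lambda^2f_Nm_N\sum_a\frac{\kappa_a^2}{m_a^2}.
\ee
Every scalar contributes with the same sign, so extra mediators cannot cancel the Higgs in this sum.

Each term on the left has a simple meaning. The quadratic divergence from state $i$ is a potential $\delta V_i\propto m_i^2(\phi)$. It shifts the weak scale by $-\sum_a\kappa_a\partial_a\delta V_i/m_a^2$, which is proportional to $m_iA_i$. Therefore
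\be
\epsilon_i\equiv\frac{m_iA_i}{\sum_jm_jA_j},\qquad\sum_i\epsilon_i=1,
\ee
is the fraction of the top-induced shift that state $i$ undoes. We call $\epsilon_i$ its share. If the Higgs is the only light scalar, then $\epsilon_i=-\frac16\,dm_i^2/dm_t^2$.

The observed Higgs has $\kappa\simeq1$. Keeping only its term in \Eq{eq:sumrule}, we find
\be
\label{eq:floor}
\sigma_i\geq(6\epsilon_i)^2\,\frac{\lambda^4f_N^2m_N^4}{4\pi m_h^4m_i^2}
=3.6\times10^{-45}\cm\;(6\epsilon_i)^2\left(\frac{\lambda}{0.8}\right)^4\left(\frac{\mathrm{TeV}}{m_i}\right)^2 .
\ee

\subsection{Current Bounds}
\label{sec:bounds}

We approximate the high-mass LZ limit \cite{LZ} by $\sigma<3\times10^{-47}\cm\,(m/\mathrm{TeV})$. Barring a tuned cancellation against an unrelated amplitude, a dark top that makes up the halo must satisfy
\be
\label{eq:massbound}
m\gtrsim4.9\TeV\times|6\epsilon|^{2/3}.
\ee
This bound scales as the cube root of the cross section, so it is insensitive to moderate errors in the hadronic and experimental inputs.

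In the product group model of Ref.~\cite{PT}, $m_i^2=\mbox{const}-m_t^2$. Hence $\epsilon=1/6$ and $m\gtrsim4.9\TeV$. In the simple group model, the lightest state has $m^2\simeq\mbox{const}-2m_t^2$. Hence $\epsilon=1/3$ and $m\gtrsim7.8\TeV$. At its thermal mass of 1 TeV, that state would have $\sigma\simeq1.5\times10^{-44}\cm$.

Conversely, dark matter at 1.1 TeV needs $|\epsilon|\lesssim0.02$. Reaching this by spreading the cancellation evenly would take more than fifty Weyl species. Nor can one pass the cancellation to the heavier members of the same electroweak multiplet. Within a multiplet, $m_i^2=m_0^2-6\epsilon_im_t^2+\mathcal O(\theta^4)$, so the lightest member has the largest share.

\subsection{A Selection Rule}
\label{sec:selection}

If the Higgs is a pseudo-Goldstone boson and the mass terms respect the global symmetry, a fermion mass depends on $\theta$ only because the multiplets are incomplete. A state should therefore be protected if it lies far from the missing components.

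To make this precise, complete the multiplets and take the mass matrix to be real. It has the form
\be
M(\theta)=UM(0)U^T,\qquad U=e^{\theta X},
\ee
where $X$ is the real antisymmetric generator along the Higgs direction. The physical mass matrix is $PM(\theta)P$, where $P$ projects onto the components that are present. Suppose that a unit eigenvector $u$ of $M(0)$, with eigenvalue $m$, satisfies
\be
\label{eq:twostep}
Pu=u,\qquad PXu=Xu .
\ee
That is, at least two Higgs insertions are needed to reach a missing component from $u$.

Write $Uu=w+r$ with $w=PUu$. By \Eq{eq:twostep}, $r=\mathcal O(\theta^2)$. Since $(M-m)Uu=0$,
\be
(PMP-m)\,w=-P(M-m)\,r,\qquad w^T(M-m)\,w=r^T(M-m)\,r .
\ee
So $w$ is an approximate eigenvector with residual $\mathcal O(\theta^2)$ and Rayleigh quotient $m+\mathcal O(\theta^4)$. For an isolated eigenvalue, the error in the Rayleigh quotient is quadratic in the residual. We conclude that
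\be
\label{eq:protected}
m(\theta)=m+\mathcal O(\theta^4),\qquad\epsilon=\mathcal O(\theta^2).
\ee
If $P$ commutes with $M(0)$, the residual is $\mathcal O(\theta^3)$, and the leading mass shift is $r^T(M(0)-m)\,r$.

\section{Two Concrete Models}
\label{sec:models}

We now need models in which a state obeying \Eq{eq:twostep} is the lightest dark top. In the product group example below, the protection is exact. The simple group example shows that the same rule also applies to the field content of Ref.~\cite{PT}.

\subsection{Product Group Example}
\label{sec:product}

We take the global symmetry breaking pattern
\be
SO(9)\times SO(5)\;\to\;SO(9)\times SO(4).
\ee
The coset is the minimal custodial one \cite{ACP}, and the Higgs doublet is its only Goldstone multiplet. Color is embedded in $SO(9)$ as
\be
\mathbf 9=\mathbf 3+\overline{\mathbf 3}+\mathbf 1_A+\mathbf 1_B+\mathbf 1_C .
\ee
In this basis, the invariant form pairs $\mathbf3$ with $\overline{\mathbf3}$, $A$ with $B$, and $C$ with itself. Hypercharge is $T^3_R$ plus the $SO(9)$ generator that equals $\pm2/3$ on the triplets and zero on the singlets.

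We write an $SO(5)$ vector as $Q=(D,\tilde D,T)$. Here $D$ is a doublet with $T_R^3=1/2$, $\tilde D$ is in the conjugate representation, and $T$ is a singlet. The invariant product is $Q\cdot Q'=\tilde DD'+\tilde D'D+TT'$. The symmetry is broken by
\be
\Phi=(H,H^\dagger,\Phi_5),\qquad\langle H^0\rangle=\frac{fs}{\sqrt2},\qquad\langle\Phi_5\rangle=fc,
\ee
so that $v=fs$.

The fermions are $Q\sim(\mathbf9,\mathbf5)$ and $Q^c\sim(\mathbf9,\mathbf1)$. We keep the following components of $Q$:
\begin{gather}
Q_{\mathbf3}=(0,q,0),\qquad Q_{\overline{\mathbf3}}=0,\nn\\
Q_A=(D,0,T_A),\qquad Q_B=(0,\tilde D,T_B),\qquad Q_C=(D_C,0,T_C).
\label{eq:content}
\end{gather}
In $Q^c$ we keep the components $t^c$, $T_A^c$, $T^c_B$ and $T^c_C$ that pair with the nonzero rows. One spectator doublet $\tilde D_C$ makes the dark sector vector-like. All of the new fermions are odd under an exact $\mathbf Z_2$.

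The interactions are the three invariant renormalizable terms, together with a mass for the spectator:
\be
\label{eq:L}
-\mathcal L=\lambda\,Q\cdot\Phi\,Q^c+\tfrac12\mu\,Q\cdot Q+\tfrac12\nu\,Q^cQ^c+M_C\tilde D_CD_C+\mbox{h.c.}
\ee
We chose an orthogonal group for color in order to allow the masses $\mu$ and $\nu$. We take all parameters real, with $\mu>0$. In components,
\begin{align}
-\mathcal L={}&\lambda\left[qHt^c+(H^\dagger D+\Phi_5T_A)T_A^c+(\tilde DH+\Phi_5T_B)T_B^c+(H^\dagger D_C+\Phi_5T_C)T_C^c\right]\nn\\
&+\mu\left(\tilde DD+T_AT_B+\tfrac12T_CT_C\right)+\nu\left(T_A^cT_B^c+\tfrac12T_C^cT_C^c\right)+M_C\tilde D_CD_C+\mbox{h.c.}
\label{eq:components}
\end{align}

Only the Yukawa entries of the mass matrix depend on $\theta$. Their contribution to the left side of \Eq{eq:cancel} is
\be
\label{eq:trace}
2\lambda^2f^2\left[3\,\frac{s^2}2+3\left(\frac{s^2}2+c^2\right)\right]=6\lambda^2f^2 ,
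\ee
so the quadratic divergence cancels for every $\theta$. This counting is the same as in Ref.~\cite{XYZ}. The dark doublets are essential. Each singlet shifts the coefficient of $s^2$ in the bracket by $-1$, so singlets alone cannot cancel the top's $3/2$. Deleting $D$ and $\tilde D$ would leave a divergence two thirds as large as that of the top.

Now define
\be
\tilde m^2=\lambda^2f^2-m_t^2,\qquad\sin\alpha=\frac{m_t}{\tilde m},\qquad\cos\alpha=\frac{\lambda fc}{\tilde m},
\ee
and rotate the neutral fields in rows $A$ and $B$ by the same angle:
\begin{align}
\chi_A&=\cos\alpha\,D^0-\sin\alpha\,T_A,& S_A&=\sin\alpha\,D^0+\cos\alpha\,T_A,\nn\\
\chi_B&=\cos\alpha\,\tilde D^0-\sin\alpha\,T_B,& S_B&=\sin\alpha\,\tilde D^0+\cos\alpha\,T_B .
\label{eq:rotation}
\end{align}
The Yukawa masses involve only $S_A$ and $S_B$. The $\mu$ term is unchanged by the rotation, because $SO(5)$ gives the doublet and the singlet the same mass. The mass terms of these two rows become
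\be
\label{eq:darkstate}
-\mathcal L_{\rm mass}=\mu\,\chi_A\chi_B+\mu\,\tilde D^-D^+
+\begin{pmatrix}S_A&T_B^c\end{pmatrix}\begin{pmatrix}\mu&\tilde m\\ \tilde m&\nu\end{pmatrix}\begin{pmatrix}S_B\\T_A^c\end{pmatrix}+\mbox{h.c.}
\ee
This is our central result. \emph{The Dirac fermion $\chi=(\chi_A,\chi_B^\dagger)$ has mass $\mu$ for every value of the Higgs field, so its diagonal tree-level Higgs coupling vanishes.} It is the analog of the dark state of a three-level atom. It also fits the selection rule, since one Higgs insertion takes $D$ to $T_A$ and a second is needed to reach the missing doublet.

Higher-dimension invariant mass terms do not change this conclusion. The only further structure is $(Q\cdot\Phi)^2$, and $Q\cdot\langle\Phi\rangle$ does not contain $\chi$.

It remains to check that $\chi$ can be the lightest dark top. The eigenvalues $M_{1,2}$ of the matrix in \Eq{eq:darkstate} are the roots of $(\mu-x)(\nu-x)-\tilde m^2$. This polynomial is negative at $x=\mu$, so one root lies above $\mu$ and one below. The lower root lies below $-\mu$ if and only if the polynomial is also negative at $x=-\mu$, that is,
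\be
\label{eq:lightest}
2\mu(\mu+\nu)<\tilde m^2 .
\ee
For row $C$, first omit the entry $m_t$ that connects $D_C^0$ to $T_C^c$. The masses are then $|M_C|$ and the values $|M_{1,2}|$ with $\tilde m$ replaced by $\lambda fc$. Restoring that entry moves each mass by at most $m_t$, by Weyl's inequality. Thus $\chi$ and its charged partner are the lightest states on an open region of parameters. Loop corrections make the charged partner slightly heavier than $\chi$ (see \App{app:loop}).

For numerical examples we use
\be
\label{eq:benchmark}
f=1.5\TeV,\qquad\mu=-\nu=1.1\TeV,\qquad M_C=2\TeV,
\ee
with $\lambda=0.85$, $g^2=0.41$ and $g'^2=0.13$. The choice $\nu=-\mu$ is made only to shorten formulas. It gives $M_{1,2}=\pm M_S$ with $M_S^2=\mu^2+\tilde m^2$. At this point $M_S=1.68\TeV$, and every state in row $C$ is above $1.5\TeV$.

Finally, $\chi$ has a vector coupling to the $Z$. As in Ref.~\cite{PT}, we make it inelastic \cite{iDM} with small soft masses,
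\be
\label{eq:split}
-\mathcal L_{\rm split}=\tfrac12\delta\,(T_AT_A+T_BT_B)+\delta'\,T_C(T_A+T_B)+\mbox{h.c.}
\ee
These are technically natural, since they break the $U(1)$ under which $A$ and $B$ have opposite charges. The first term splits $\chi$ into two Majorana fermions with masses $\mu\pm\delta\sin^2\alpha$ and an off-diagonal $Z$ coupling. For $\delta=0.3\GeV$ the splitting is $8\MeV$, far above the range probed by terrestrial scattering or solar capture \cite{PR}. The induced Higgs coupling is $2\delta\sin^2\alpha/v\simeq3\times10^{-5}$, which is negligible. The second term, with $\delta'\sim\delta$, lets the states in row $C$ decay to $\chi$.

\subsection{Simple Group Example}

The $SU(6)/SU(5)$ model of Ref.~\cite{PT} has a symmetric tensor $Q^{ij}$ and a complete fundamental $Q^c$. The Higgs rotates the index $6$ into the index $4$. At $\theta=0$, the doublet containing $Q^{46}$ has a Dirac mass $m_D$, and the singlet $Q^{66}$ has a Dirac mass $\sqrt2\,m_D$. The top mass is $m_Ds$. The component $Q^{44}$ is missing, and it is two steps from $Q^{66}$. The singlet therefore satisfies \Eq{eq:twostep}, but it is the heaviest dark top.

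The ordering can be reversed by the invariant operator $\frac12\mu'(\Phi^\dagger Q^c)^2/|\Phi|^2$, which Ref.~\cite{PT} used only to split the doublet slightly. Since $Q^c$ is complete, this operator adds a constant to $\tr\,M^\dagger M$, and the cancellation survives for any $\mu'$. The lighter singlet eigenstate has mass
\be
m=\tfrac12\left(\sqrt{\mu'^2+8m_D^2}-\mu'\right),
\ee
which is below $m_D$ once $\mu'>m_D$. Its $Q^{66}$ fraction is $z=2m_D^2/(2m_D^2+m^2)$.

The vector $r$ of \Sec{sec:selection} lies along $Q^{44}$, where $M(0)$ vanishes, and it has $|r|^2=zs^4$. Provided $m_D-m\gg\theta^2m_D$,
\be
m(\theta)\simeq m\,(1-z\theta^4),\qquad\epsilon\simeq\frac23\,z\,\frac{m^2}{m_D^2}\,\theta^2 .
\ee
For $m_D=1.5\TeV$ and $m=1.1\TeV$, this gives $\epsilon\simeq0.003$, well within \Eq{eq:massbound}.

This singlet has an axial $Z$ coupling of order $\theta^2$, and its abundance depends on additional annihilation channels. We have not analyzed either effect. The rest of the paper concerns the product group model.

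\section{UV Completion}
\label{sec:uv}

Ref.~\cite{PT} showed that a low energy cancellation can fail once the missing fields are given finite masses, particularly when both $Q$ and $Q^c$ are incomplete. Both are incomplete here, so we must check \Eq{eq:trace} in a complete theory.

\subsection{AdS$_5$ Construction}

Take a slice of AdS$_5$ with bulk gauge group $SO(9)\times SO(5)$, reduced to the standard model on the UV brane \cite{CNP}. The fields $Q$ and $Q^c$ propagate in the bulk. The components we keep have $(+,+)$ boundary conditions, and the others have $(-,+)$. The field $\Phi$ and the first three terms of \Eq{eq:L} live on the IR brane. The spectator and \Eq{eq:split} live on the UV brane. We denote the Kaluza-Klein scale by $\Lambda$.

The decoupling of $\chi$ is exact in this theory as well. The bulk fields $D^0$ and $T_A$ have the same action and the same boundary conditions, as do $\tilde D^0$ and $T_B$. We can therefore apply \Eq{eq:rotation} to the five-dimensional fields. Apart from \Eq{eq:split}, the quadratic action of $\chi_{A,B}$ then contains no $\theta$, and the whole tower has Higgs-independent masses.

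We make two assumptions, of the same kind as in the original construction. First, UV brane kinetic terms that distinguish components of a multiplet are no larger than loop effects. This is appropriate when the zero modes lean toward the IR brane. Second, $\Phi$ is weakly coupled. The coefficient of $(Q\cdot\Phi)^2$ is then of order $\mu/\Lambda_5^2$, where $\Lambda_5>\Lambda$ is the brane cutoff. By power counting, it shifts the Higgs mass parameter only at order $\mu^2\Lambda^2/(16\pi^2\Lambda_5^2)$.

\subsection{Radiative Higgs Potential}

In Weyl notation, the one-loop fermion potential is \cite{TY}
\be
\label{eq:V5}
V=-\int\frac{p^3dp}{8\pi^2}\,\tr\log\left(1+p^2\,\mathcal G\hat M^\dagger\mathcal G\hat M\right).
\ee
Here $\hat M$ is the IR brane mass matrix of the complete multiplets. The diagonal matrix $\mathcal G$ contains the IR boundary propagators, normalized so that a massless mode contributes $1/p^2$. Its entries are $G$ and $G^c$ for the $(+,+)$ components of $Q$ and $Q^c$, and $G_{\rm br}$ and $G^c_{\rm br}$ for the $(-,+)$ components. The spectator changes the entry for $D_C$ to $G_C$.

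Quadratic sensitivity to $\Lambda$ can only come from the first term in the expansion of the logarithm, which is proportional to $\sum_{ij}\mathcal G_i\mathcal G_j|\hat M_{ij}|^2$. The entries $\mu$ and $\nu$ do not depend on $\theta$. The Yukawa entries contribute $2\lambda^2f^2$ times
\begin{multline}
3G^c\left[G_{\rm br}+(G-G_{\rm br})\frac{s^2}2\right]+3G^c\left[G_{\rm br}+(G-G_{\rm br})\left(1-\frac{s^2}2\right)\right]\\
+3G^c_{\rm br}G_{\rm br}+G^c(G_C-G)\frac{s^2}2 .
\end{multline}
The $\theta$ dependence cancels between the first two terms, whatever the propagators are. The third term is constant, because the missing components of $Q^c$ couple only to rows of $Q$ that are missing entirely. This is why an incomplete $Q^c$ is harmless here. The last term is soft, since $G_C-G\simeq-M_C^2/[p^2(p^2+M_C^2)]$ for $p\ll\Lambda$.

Every surviving term thus has at least four mass insertions and grows at most logarithmically up to $p\sim\Lambda$. At higher momenta, $G_{\rm br}$ and $G_C$ approach $G$ exponentially. The matrix $\mathcal G$ then commutes with $SO(5)$, and the integrand becomes independent of $\theta$. The potential is therefore finite.

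The coefficient of the logarithm follows from the low energy fields, through $V=\frac1{32\pi^2}\sum m^4\log(\Lambda^2/m^2)$. Let $\Sigma=\mu^2+\mu\nu+\nu^2$. Up to constants, \Eq{eq:components} gives
\be
\sum m^4=\underbrace{6m_t^4}_{\rm top}+\underbrace{4\tilde m^4+8\tilde m^2\Sigma}_{A,\,B}+\underbrace{2\tilde m^4+4(\tilde m^2-m_t^2)\Sigma+4m_t^2(M_C^2+\nu^2)}_{C}.
\ee
With $m_t^2=\lambda^2|H|^2$, the coefficient of $|H|^2$ in the potential is
\be
\label{eq:mH}
\delta m_H^2\simeq-\frac{3\lambda^2}{8\pi^2}\,m_{\rm eff}^2\log\frac{\Lambda^2}{M_S^2},\qquad
m_{\rm eff}^2=\lambda^2f^2+\frac{4\Sigma-\nu^2-M_C^2}3 .
\ee
For $\nu=-\mu$, we have $m_{\rm eff}^2=\lambda^2f^2+\mu^2-M_C^2/3$. Even without the partial cancellation from $M_C$, the benchmark has $m_{\rm eff}=1.7\TeV$. For $\Lambda=5\TeV$, this corresponds to a tuning of about 5\%.

In both models of Ref.~\cite{PT}, the same calculation gives $m_{\rm eff}$ equal to the lightest dark top mass at leading order in $\theta$. The bounds of \Sec{sec:bounds} then make $m_{\rm eff}^2$ larger than ours by factors of at least 8 and 20. In both cases, $v^2/f^2$ is also smaller than ours by a factor of at least 30.

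The remaining contributions to the Higgs potential have the same status as in Ref.~\cite{PT}. The gauge loops and the two-loop QCD term are expected to be cut off at $\Lambda$, and we have not calculated them. We also leave open the origin of the Higgs quartic.

\section{Dark Matter Properties}
\label{sec:dm}

The state $\chi$ is nearly a pure doublet, but it has off-diagonal couplings of size $\lambda$ to the heavier dark tops. These could affect both freezeout and scattering, so we calculate their effects here. We work in the limit where four-fermion operators from the scale $\Lambda$ are negligible. Such operators would shift the thermal mass, but they would not alter \Eq{eq:darkstate}.

\subsection{Thermal Relic Abundance}

At leading order in $v/\mu$ we may work in the unbroken phase. All components of the Dirac doublet $\mathcal D=(D,\tilde D^\dagger)$ coannihilate \cite{GS}, so
\be
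\sigma_{\rm eff}=\frac18\sum_{ij}\sigma(\mathcal D_i\overline{\mathcal D}_j).
\ee
The heavier dark tops are Boltzmann suppressed. The only tree-level channel affected by the Yukawa coupling is $\mathcal D_i\overline{\mathcal D}_j\to H_kH_l^\dagger$, which acquires $t$-channel singlet exchange.

At threshold, the Mandelstam variables are $4\mu^2$ and $t=-\mu^2$, and the external spinors obey $\bar vu=\bar v\gamma^0u=0$. The amplitude is then $C\,k_\mu\bar v\gamma^\mu u$, where $k$ is the Higgs momentum and
\be
C=\frac{1}{2\mu^2}\left[g^2\,t^a_{ji}t^a_{kl}+\frac{g'^2}4\,\delta_{ji}\delta_{kl}-\frac\rho2\,\delta_{ki}\delta_{jl}\right],\qquad
\rho=4\lambda^2\mu^2\sum_{n=1,2}\frac{V_{cn}^2}{\mu^2+M_n^2}.
\ee
Here $t^a$ are the $SU(2)_L$ generators, and $(V_{Sn},V_{cn})$ are the normalized eigenvectors of the matrix in \Eq{eq:darkstate}. The spin average of $|k_\mu\bar v\gamma^\mu u|^2$ is $2\mu^4$, so $\sigma v_{\rm rel}=\mu^2|C|^2/16\pi$.

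The identity $\delta_{ki}\delta_{jl}=2t^a_{ji}t^a_{kl}+\frac12\delta_{ji}\delta_{kl}$ shows that singlet exchange simply subtracts $\rho$ from both $g^2$ and $g'^2$ in this channel. The other channels are those of a pure doublet \cite{MDM}. In units of $1/(2048\pi\mu^2)$, fermion final states give $72g^4+40g'^4$, and gauge bosons give $6g^4+12g^2g'^2+2g'^4$. Altogether,
\be
\label{eq:annihilation}
\sigma_{\rm eff}v_{\rm rel}=\frac{78g^4+12g^2g'^2+42g'^4+3(g^2-\rho)^2+(g'^2-\rho)^2}{2048\pi\mu^2}.
\ee

At $\rho=0$ the numerator is $15.0$. The thermal mass in that case, including Sommerfeld enhancement, is $1.08\pm0.02\TeV$ \cite{Bottaro}. The Yukawa coupling changes the numerator by $4\rho^2-2.72\rho$, and the thermal mass scales approximately as its square root.

For $\nu=-\mu$, we have $\rho=4\lambda^2\mu^2/(2\mu^2+\lambda^2f^2)$. For any $f\geq1.2\TeV$, this gives $0<\rho\lesssim1.0$, and the cross section changes by between $-3\%$ and $+9\%$. The effect is small because the interference is destructive. At the benchmark, $\rho=0.86$ and the change is $+4\%$. The observed abundance is therefore obtained for
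\be
\mu\simeq1.1\TeV,
\ee
almost independently of $f$.

Present-day $s$-wave annihilation of identical Majorana fermions proceeds from a spin singlet, to which the new amplitude does not contribute. At leading order, the indirect signals are those of a thermal higgsino, which is allowed by dwarf galaxy and CMB limits \cite{Wu}.

\subsection{Direct Detection Bounds}

The electroweak interactions break $SO(5)$, so $\chi$ acquires a Higgs coupling $y_\chi=dm_\chi/dv$ at one loop. We calculate the Higgs-dependent pole mass in \App{app:loop}, taking \Eq{eq:components} to hold at the scale $\Lambda$. For $\nu=-\mu$, and at leading order in $v$,
\be
\label{eq:ychi}
y_\chi=-\frac{K}{16\pi^2}\,\frac{\mu v}{f^2},\qquad K=K_{\rm gauge}+K_{\rm scalar}.
\ee
With $x_0=\mu^2/M_S^2$, the two contributions are
\begin{align}
K_{\rm gauge}&=\frac{3g^2+g'^2}4\left(6\log\frac\Lambda\mu+4\right)-\frac{3(g^2+g'^2)}4\left[\log x_0+\frac{1-x_0}{x_0}\log(1-x_0)\right],\nn\\
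|K_{\rm scalar}|&\leq\frac{\lambda^2}2 .
\label{eq:K}
\end{align}
Inserting \Eq{eq:ychi} into \Eq{eq:sigma} with $\mu=1.1\TeV$ gives
\be
\label{eq:sigmachi}
\sigma_\chi=3.4\times10^{-49}\cm\;K^2\left(\frac{1.5\TeV}f\right)^4 .
\ee
At the benchmark with $\Lambda=5\TeV$, we have $x_0=0.43$ and $K_{\rm gauge}=4.45+0.64\simeq5.1$. Therefore
\be
\sigma_\chi\simeq9\times10^{-48}\cm,
\ee
to be compared with the LZ limit of about $3.3\times10^{-47}\cm$ at this mass.

There is also the amplitude from weak-scale $W$ and $Z$ loops, which is common to any doublet. On its own it gives $\sigma\lesssim10^{-48}\cm$ \cite{Hill}, equivalent to $|K|\lesssim1.7$ at the benchmark. Adding this amplitude and $K_{\rm scalar}$ with the least favorable signs gives $1.8\times10^{-47}\cm$, which is still allowed.

Unknown threshold corrections can be absorbed into $\Lambda$, and each factor of $e$ in $\Lambda$ changes $K$ by $2.0$. With $\Lambda=10\TeV$ and the same unfavorable signs, the cross section is $2.5\times10^{-47}\cm$. Using the central value of $K$, the LZ limit requires only $f\gtrsim1.1\TeV$.

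\section{LHC Signatures}
\label{sec:lhc}

The model has no new colored particles and no extra pseudo-Goldstone bosons below $\Lambda$, so it is difficult to see directly at the LHC. The Higgs couplings to the weak bosons and to the top are multiplied by $\cos\theta$, which is a 1.4\% reduction at the benchmark.

One feature distinguishes $\chi$ from a pure higgsino. The loops that generate $y_\chi$ also lower $\chi$ relative to its charged partner. At the benchmark, \Eq{eq:chargedsplit} adds $0.39\GeV$ to the usual splitting of $0.35\GeV$ \cite{Bottaro}, which shortens the charged track. The extra splitting, the Higgs coupling shift and the scattering amplitude all scale as $v^2/f^2$. Measuring them at future experiments would test the origin of the dark matter in an $SO(5)$ multiplet.

\section{Conclusions}
\label{sec:conclusions}

A top partner scatters off nuclei with an amplitude proportional to the fraction of the top loop it cancels. This relation pushes the original dark top models to masses of about 5 TeV or more. It leaves a TeV-scale dark matter particle at most a 2\% share.

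We have shown that the global symmetry can set this share to zero while keeping the dark matter inside the multiplet that regulates the top loop. In the $SO(9)\times SO(5)$ model, both the cancellation and the tree-level decoupling are exact in $v/f$, and both persist in an AdS$_5$ completion. Compared with the thermal doublet of Ref.~\cite{PT}, the dark matter has nearly the same mass and a cross section smaller by three orders of magnitude. The model also has custodial symmetry and needs no colored Goldstone boson.

Electroweak loops limit how well the dark top can be hidden. By \Eq{eq:sigmachi}, an order of magnitude gain in direct detection sensitivity would probe $f$ up to about 2 TeV, which covers the least tuned part of the parameter space.

\appendix

\section{One-Loop Mass of the Dark State}
\label{app:loop}

We calculate the pole mass of $\chi$ in a constant Higgs background, using Landau gauge and the $\overline{\rm MS}$ scheme at the scale $\Lambda$. The tree-level mass is independent of $\theta$, so tadpoles and the renormalization of $\theta$ do not contribute at this order. Off-diagonal self-energies first affect the mass at two loops.

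We begin with the gauge loops. Through order $v^2$, the terms containing $m_W$ or $m_Z$ are those of a pure doublet, and they are included in Ref.~\cite{Hill}. For the remaining terms we may take the vectors to be massless. In Landau gauge, the part of the self-energy proportional to $\gamma\cdot p$ then vanishes. The mass part is $(d-1)$ times the scalar bubble integral. For a vector coupling of unit strength and an internal fermion of signed mass $M$, the mass shift is
\be
F(M)=\frac{M}{16\pi^2}\left[3\log\frac{\Lambda^2}{M^2}+4+3\left(\frac{M^2}{\mu^2}-1\right)\log\left(1-\frac{\mu^2}{M^2}\right)\right].
\ee
At $M=\mu$, this reproduces the usual relation between the pole and running masses.

The $W$ connects $\chi$ to $D^+$ with strength $g\cos\alpha/\sqrt2$. Let $g_Z^2=g^2+g'^2$. The $Z$ connects $\chi$ to itself with strength $\frac12g_Z\cos^2\alpha$, and to $S$ with strength $\frac12g_Z\cos\alpha\sin\alpha$. Defining $F_S=\sum_nV_{Sn}^2F(M_n)$, we have
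\be
\delta m_\chi=\cos^2\alpha\left[\left(\frac{g^2}2+\frac{g_Z^2}4\cos^2\alpha\right)F(\mu)+\frac{g_Z^2}4\sin^2\alpha\,F_S\right].
\ee
To first order in $\sin^2\alpha\simeq v^2/2f^2$,
\be
\label{eq:gaugeshift}
\delta m_\chi=\mbox{const}-\frac{v^2}{2f^2}\left[\frac{3g^2+g'^2}4F(\mu)+\frac{g_Z^2}4\big(F(\mu)-F_S\big)\right].
\ee
For $\nu=-\mu$, both eigenvalues have magnitude $M_S$, and $\sum_nV_{Sn}^2M_n=\mu$. Hence $F_S=(\mu/M_S)F(M_S)$. Differentiating \Eq{eq:gaugeshift} with respect to $v$ gives $K_{\rm gauge}$ in \Eq{eq:K}.

For the charged state, only the $W$ loop depends on $\alpha$. It contributes $\frac12g^2\sin^2\alpha\,(F_S-F(\mu))$. The additional splitting is therefore
\be
\label{eq:chargedsplit}
\delta(m_+-m_\chi)=\sin^2\alpha\left[\frac{3g^2+g'^2}4F(\mu)-\frac{g^2-g'^2}4\big(F(\mu)-F_S\big)\right],
\ee
which equals $+0.39\GeV$ at the benchmark.

We now turn to the scalar loops. The vertices with two Goldstone bosons are proportional to $Q\cdot\langle\Phi\rangle$, so they do not involve $\chi$. The vertices with one Goldstone boson connect $\chi$ to $T^c$ with total squared strength $\lambda^2$. This total is exact in $\theta$, because $\chi$ corresponds to a unit vector orthogonal to $\langle\Phi\rangle$. At leading order, it is divided equally between the Higgs and the neutral Goldstone $\pi^0$. Thus
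\be
\delta m_\chi=-\frac{\lambda^2}{32\pi^2}\sum_{\varphi=h,\pi^0}\sum_nV_{cn}^2\int_0^1dx\,(x\mu+M_n)\log\frac{\Lambda^2}{(1-x)(M_n^2-x\mu^2)+xm_\varphi^2}.
\ee
The charged state receives the same shift, up to terms of order $\lambda^2m_h^2/(16\pi^2M_S)$. Since $\sum_nV_{cn}^2M_n=\nu$, the coefficient of $\log\Lambda$ does not depend on the Higgs.

In the vacuum, $dM_S^2/dv=-\lambda^2v$, $dm_h^2/dv=3m_h^2/v$ and $dm_{\pi^0}^2/dv=m_h^2/v$. For $\nu=-\mu$, and at leading order in $v$, the scalar loops then give
\be
y_\chi^{\rm scalar}=\frac{\lambda^2\mu}{16\pi^2}\int_0^1dx\,\frac{(1-x)\lambda^2v-2x\,m_h^2/v}{M_S^2-x\mu^2}.
\ee
The two terms in the numerator have opposite signs, and $2m_h^2/v<\lambda^2v$. The denominator is at least $\tilde m^2\simeq\lambda^2f^2$. The integral is therefore at most $v/2f^2$ in magnitude, which gives the bound on $K_{\rm scalar}$ in \Eq{eq:K}.

\end{document}
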